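\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mT}{\mathcal T}
\newcommand{\e}{\mathfrak e}
\newcommand{\Csh}{\mathscr C}
\newcommand{\Ssh}{\mathscr S}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hodge theory for tropical fans by cutting and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Amini and Piquerez that the Chow-K\"ahler property of tropical fans is $\mT$-stable, and of its consequence for quasilinear fans. The K\"ahler package ascends when a fan is cut by a hyperplane, and it descends along every subdivision. These two facts take the place of the weak factorization theorem. The descent rests on the second derivative of a Gram determinant.
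\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Amini and Piquerez~\cite{AP} proved that the K\"ahler package for Chow rings of tropical fans is preserved by products, tropical modifications, blow-ups and blow-downs. This carries the Hodge theory of matroids~\cite{AHK} over to all effective quasilinear fans. To pass between two fans with the same support, both their proof and the work of Ardila, Denham and Huh~\cite{ADH} rely on the quasi-projective weak factorization theorem.

\begin{question}
Can two fans with the same support be compared without connecting them by a chain of elementary moves?
\end{question}

We show that they can, and obtain a proof of the main theorem of~\cite{AP} that uses only linear algebra and elementary polyhedral geometry. We first recall the statement and then describe the method.

\subsection{Fans and their Chow rings}

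Fans are finite and pure dimensional, and live in a real vector space $N_\R$. Let $\Sigma$ be a simplicial fan of dimension $d$. We fix a generator $v$ on each ray, and use the same letter for the ray. Let $x_v$ be the conewise linear function equal to $1$ at $v$ and to $0$ at the other generators. For a cone $\sigma$, let $x_\sigma$ be the product of the $x_v$ over its generators.

The ring $S(\Sigma)$ of continuous conewise polynomial functions is generated by the $x_v$. Its relations say that the product over a set of rays that do not form a cone is zero~\cite{Bil}. The \emph{Chow ring} $A(\Sigma)$ is the quotient of $S(\Sigma)$ by the ideal generated by the linear forms $m=\sum_v m(v)x_v$ on $N_\R$. A \emph{degree map} is a linear form $\deg$ on $A^d(\Sigma)$ that is positive on $x_\sigma$ for every facet $\sigma$. We extend it by zero to the other degrees.

Write $v\sim\sigma$ if $v$ is not in $\sigma$ and forms a cone of $\Sigma$ with it. A conewise linear function $f$ is \emph{strictly convex} if for each cone $\sigma$ there is a linear form $m$ such that $f-m$ is zero on $\sigma$ and positive at all $v\sim\sigma$. The class of $f$ in $A^1(\Sigma)$ is then \emph{ample}, and $\Sigma$ is \emph{quasi-projective}.

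\subsection{Chow-K\"ahler fans}

Let $A=A^0\oplus\dots\oplus A^d$ be a graded algebra with a linear form $\deg$ on $A^d$. An element $\ell\in A^1$ has the \emph{K\"ahler package} if the following hold for all $k\le d/2$.
\begin{itemize}
\item[(PD)] The pairing $\deg(ab)$ between $A^k$ and $A^{d-k}$ is perfect.
\item[(HL)] The map $\ell^{d-2k}\colon A^k\to A^{d-k}$ is bijective.
\item[(HR)] The form $(-1)^k\deg(\ell^{d-2k}ab)$ is positive definite on $P^k=A^k\cap\ker\ell^{d-2k+1}$.
\end{itemize}

A degree map on $\Sigma$ induces one on each star fan $\Sigma^\sigma$, see Section~\ref{sec:prel}. A quasi-projective simplicial fan $\Sigma$ is \emph{Chow-K\"ahler} if it has a degree map for which every ample class of every $\Sigma^\sigma$, including $\Sigma$ itself, has the K\"ahler package. In that case $A^d(\Sigma)$ is a line, so the degree map is unique up to a positive factor and its choice does not matter. Star fans of Chow-K\"ahler fans are Chow-K\"ahler. The point and the complete fan $\Lambda$ in $\R$ are the first examples.

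\subsection{Tropical fans and $\mT$-stability}

A \emph{tropical fan} is a rational fan with non-zero integer weights $\omega(\sigma)$ on its facets, such that $\sum_{\sigma\supset\tau}\omega(\sigma)\e_\sigma^\tau=0$ for each cone $\tau$ of codimension one. Here $\e^\tau_\sigma$ is the primitive vector of the ray of $\Sigma^\tau$ defined by $\sigma$. The fan is \emph{effective} if the weights are positive. For effective unimodular fans, \cite{AP} uses the degree map $x_\sigma\mapsto\omega(\sigma)$, so the definition above agrees with theirs (see also Remark~\ref{rem:rational}).

Let $f$ be a conewise integral linear function. Subtracting a linear form that agrees with $f$ on $\tau$ gives a function $f^\tau$ on $\Sigma^\tau$, and we set
\[ \ord_\tau(f)=-\sum_{\sigma\supset\tau}\omega(\sigma)f^\tau(\e^\tau_\sigma). \]
The cones $\tau$ with $\ord_\tau(f)\ne0$ and their faces form the \emph{divisor} $\Delta=\dv(f)$, weighted by these orders. It may be empty. Let $\sigma_o\subset N_\R\times\R$ be the graph of $f$ over $\sigma$, and let $\e=(0,1)$. The \emph{tropical modification} along $f$ is the fan
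\begin{equation}\label{eq:mod}
\widetilde\Sigma=\{\sigma_o\mid\sigma\in\Sigma\}\cup\{\delta_o+\R_{\ge0}\e\mid\delta\in\Delta\},
\end{equation}
with the weights of $\Sigma$ and $\Delta$.

A subclass $\Ssh$ of a class $\Csh$ of tropical fans is \emph{$\mT$-stable in $\Csh$} if the following hold whenever the fans involved lie in $\Csh$.
\begin{itemize}
\item A product of two members of $\Ssh$ is in $\Ssh$.
\item The modification of a member of $\Ssh$ along $f$ is in $\Ssh$ if $\dv(f)$ is empty or in $\Ssh$.
\item If $\Sigma'$ is a stellar subdivision of $\Sigma$ at a cone $\sigma$ with $\Sigma^\sigma\in\Ssh$, then $\Sigma\in\Ssh$ if and only if $\Sigma'\in\Ssh$.
\end{itemize}
The \emph{quasilinear} fans form the smallest $\mT$-stable subclass of all tropical fans that contains the point with any non-zero weight and $\Lambda$ with weight one.

\subsection{$\mT$-stability results}

We prove Theorems 1.9 and 1.10 of~\cite{AP}. The second is stated there for unimodular fans.

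\begin{thm}\label{thm:main}
Among effective quasi-projective unimodular tropical fans, the Chow-K\"ahler ones form a $\mT$-stable subclass.
\end{thm}

\begin{thm}\label{thm:quasilinear}
A quasilinear fan that is effective, simplicial and quasi-projective is Chow-K\"ahler.
\end{thm}

The central step is a new proof of the following result of~\cite[Theorem 1.6]{ADH}. It does not require the fans to be rational.

\begin{thm}\label{thm:support}
If two quasi-projective simplicial fans have the same support and one of them is Chow-K\"ahler, then so is the other.
\end{thm}

\subsection{Three key ingredients in the proofs}

\subsubsection{One bilinear form}
The K\"ahler package for $\ell$ says exactly that the Gram--Schmidt process for the form $\deg(e^\ell ab)$, run in order of increasing degree, produces the sign $(-1)^k$ in degree $k$. In this form it visibly passes to tensor products.

\subsubsection{Cutting}
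A simplicial fan can be cut along a hyperplane by subdividing two-dimensional cones only. Each such step adds one orthogonal summand to the Chow ring, and the K\"ahler package ascends. After enough cuts, the fan subdivides any prescribed fan with the same support.

\subsubsection{Descent}
The K\"ahler package then descends to the prescribed fan in a single step, however complicated the subdivision. This is Proposition~\ref{prop:descent}, a statement about graded algebras and the main point of the paper.

\smallskip
The proof thus needs no factorization theorem, no flips, and no analysis of blow-ups with center of codimension greater than two. The localization lemma, div-faithfulness and the $\mT$-stability meta lemma of~\cite{AP} are not needed either.

\subsection{Related work}

The passage from star fans to the whole fan, Lemma~\ref{lem:local}, is the argument of McMullen~\cite{McM} and of~\cite[Propositions 7.15 and 7.16]{AHK}, written for our bilinear form. Ascent along the subdivision of a two-dimensional cone is known; see~\cite{ADH} and Hsiao~\cite{Hsi}. Cutting by such subdivisions goes back to De Concini and Procesi~\cite{DP}. The invariance of the Chow ring under modifications is due to~\cite{AP}; see~\cite{Hsi} for matroids and Ross~\cite{Ros} for the Hodge--Riemann relations in degree one. Backman~\cite{Bac} recently gave a proof for matroids that stays within one Bergman fan, by a different method based on a monomial basis of its Chow ring.

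The closest earlier result to our descent statement is the decomposition theorem of Amini, Huh and Larson~\cite{AHL}, from which the case we need could also be deduced. That theorem is much more general and is proved by an induction inspired by the work of de Cataldo and Migliorini. Our argument is direct and does not use it. It borrows two ideas from variations of Hodge structure: the form $\deg(e^\ell ab)$ comes from nilpotent orbits~\cite{Sch,CKS}, and Lemma~\ref{lem:norm}(1) is an elementary version of Griffiths' curvature formula~\cite{Gri}. No result of that theory is assumed.

\section{Preliminaries}\label{sec:prel}

This section collects standard facts about a simplicial fan $\Sigma$ of dimension $d$. We write $\Sigma_k$ for its set of $k$-dimensional cones and $|\Sigma|$ for its support.

\subsection{Restriction to star fans}

The star fan $\Sigma^\sigma$ consists of the images, modulo the span of $\sigma$, of the cones containing $\sigma$. Its generators are the images of the $v\sim\sigma$. Let $\St(\sigma)$ be the subfan of $\Sigma$ formed by the cones containing $\sigma$ and their faces. In $A(\St(\sigma))$, linear forms dual to the generators of $\sigma$ eliminate the variables $x_v$ with $v$ in $\sigma$. The remaining relations are those of $A(\Sigma^\sigma)$, so the two rings are equal. Restriction of functions therefore gives a surjection
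\[ A(\Sigma)\to A(\Sigma^\sigma),\qquad a\mapsto a^\sigma. \]
Since $x_\sigma$ is supported on $\St(\sigma)$, the product $x_\sigma a$ depends only on $a^\sigma$. In particular, a degree map on $\Sigma$ induces the degree map $\deg_\sigma(a^\sigma)=\deg(x_\sigma a)$ on $\Sigma^\sigma$.

For $k\geq1$, the space $A^k(\Sigma)$ is the sum of the spaces $x_vA^{k-1}(\Sigma)$, which are images of $A^{k-1}(\Sigma^v)$. By induction, $A^k(\Sigma)$ is spanned by the $x_\sigma$ with $\sigma\in\Sigma_k$, and it vanishes for $k>d$. Applying this to $\Sigma^\sigma$, we see that
\begin{equation}\label{eq:span}
x_\sigma A(\Sigma)\text{ is spanned by the }x_\tau\text{ with }\tau\supseteq\sigma .
\end{equation}

\subsection{Ample classes}

The ample classes form an open convex cone. They restrict to ample classes on subfans and on star fans. The definition applied to the zero cone shows that each of them can be written as $\sum_vc_vx_v$ with all $c_v>0$.

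Let $\Sigma'$ be a simplicial \emph{subdivision} of $\Sigma$: it has the same support, and each of its cones lies in a cone of $\Sigma$. The inclusion $S(\Sigma)\subseteq S(\Sigma')$ gives a map $A(\Sigma)\to A(\Sigma')$. Let $f$ be strictly convex on $\Sigma$, let $\tau\in\Sigma'$, and let $\kappa$ be the smallest cone of $\Sigma$ containing $\tau$. Take the linear form $m$ given by strict convexity at $\kappa$. A generator $z\sim\tau$ of $\Sigma'$ lies in a cone of $\Sigma$ containing $\kappa$. Hence
\begin{equation}\label{eq:convex}
f-m=0\text{ on }\kappa,\qquad (f-m)(z)>0\text{ for all }z\sim\tau\text{ outside }\kappa.
\end{equation}
In particular, the sum of an ample class of $\Sigma$ and an ample class of $\Sigma'$ is ample on $\Sigma'$.

\section{Polarizations}

In this section, an \emph{algebra} is a finite dimensional commutative graded real algebra $A=A^0\oplus\dots\oplus A^d$ with $A^0=\R$, together with a linear form $\deg$ that vanishes in degrees other than $d$. We put $A^{\le k}=A^0\oplus\dots\oplus A^k$.

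\subsection{The exponential form}

For $\ell\in A^1$, consider the symmetric bilinear form
\[ B_\ell(a,b)=\deg(e^\ell ab). \]
Since $e^\ell$ is invertible, $B_\ell$ is non-degenerate on $A$ if and only if (PD) holds.

\begin{defi}
We call $\ell$ \emph{regular} if $B_\ell$ is non-degenerate on $A^{\le k}$ for every $k$. In this case $A$ is the orthogonal direct sum of the spaces
\[ H^k=A^{\le k}\cap(A^{\le k-1})^\perp . \]
We call $\ell$ a \emph{polarization} if moreover $(-1)^kB_\ell$ is positive definite on $H^k$ for every $k$.
\end{defi}

The last condition depends only on the signatures of $B_\ell$ on the spaces $A^{\le k}$. So the polarizations form an open and closed subset of the open set of regular classes.

Let $E$ be the operator that multiplies $A^k$ by $k$. For $a\in A^i$ and $b\in A^j$, expanding the exponential gives $B_\ell(\ell a,b)=(d-i-j)B_\ell(a,b)$. Thus, if $E^\dagger$ is the adjoint of $E$ for $B_\ell$ when (PD) holds, we have an identity of operators
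\begin{equation}\label{eq:euler}
\ell=d-E-E^\dagger .
\end{equation}

\begin{lemma}\label{lem:dictionary}
A class $\ell$ is a polarization if and only if it has the K\"ahler package.
\end{lemma}

\begin{proof}
We start with the algebra $\R[x]/(x^{n+1})$. Embed it in $\R[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$ by $x=\sum y_i$, with $\deg(y_1\cdots y_n)=1$. As $e^x=\prod(1+y_i)$, the products $z_I=\prod_{i\in I}(y_i-1)$ are orthogonal for $B_x$, and $B_x(z_I,z_I)=(-1)^{|I|}$. The sum $u_j=\sum_{|I|=j}z_I$ is symmetric in the $y_i$, hence is a polynomial of degree $j$ in $x$. So $u_0,\dots,u_n$ is an orthogonal basis of $\R[x]/(x^{n+1})$, and $B_x(u_j,u_j)$ has sign $(-1)^j$.

Now let $A$ be arbitrary. If $\ell$ is regular, then (PD) holds. An element of $A^k$ killed by $\ell^{d-2k}$ is orthogonal to $A^{\le k}$ and so is zero, which gives (HL). We may therefore assume (PD) and (HL).

In each $P^k$, choose an orthogonal basis for the form $\deg(\ell^{d-2k}ab)$. By the Lefschetz decomposition, $A$ is the $B_\ell$-orthogonal direct sum of the spaces $\R[\ell]p$, for $p$ in these bases. For $p\in P^k$ and $n=d-2k$, the space $\R[\ell]p$ is a copy of $\R[x]/(x^{n+1})$, on which $B_\ell$ equals $\deg(\ell^np^2)B_x/n!$. The elements $u_j(\ell)p$ thus form an orthogonal basis of $A$, and those with $k+j\le i$ span $A^{\le i}$. The square of $u_j(\ell)p$ has the sign of $(-1)^j\deg(\ell^np^2)$. This sign is always $(-1)^{k+j}$ if and only if (HR) holds.
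\end{proof}

\subsection{Descent}

\begin{prop}[Descent]\label{prop:descent}
Let $V$ be an algebra and let $A\subseteq V$ be a graded subalgebra generated by $A^1$, with the restricted form $\deg$. Let $U\subseteq A^1$ be a non-empty open set and let $\eta\in V^1$. Suppose that every $\ell\in U$ is regular for $A$, and that $\ell+t\eta$ is a polarization of $V$ for all $\ell\in U$ and $t>0$. Then some $\ell\in U$ is a polarization of $A$.
\end{prop}

The proof needs one estimate. Fix a basis of each $V^{\le k}$. For $\lambda\in V^1$, let $D_k(\lambda)$ be the Gram determinant of $B_\lambda$ on $V^{\le k}$, and put $D=D_0\cdots D_d$. This is a polynomial function on $V^1$.

Let $\lambda$ be a polarization of $V$, with decomposition $V=\bigoplus H^k$. Give $V$ the Euclidean norm for which the $H^k$ are orthogonal and $|a|^2=(-1)^kB_\lambda(a,a)$ on $H^k$. Write $\|\cdot\|$ for the associated Hilbert--Schmidt norm on operators. Multiplication by $y\in V^1$ is symmetric for $B_\lambda$ and maps $V^{\le k}$ into $V^{\le k+1}$. It therefore splits as
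\[ y=y_++y_0+y_-, \]
where the three terms map $H^k$ to $H^{k+1}$, $H^k$ and $H^{k-1}$, respectively. The Euclidean adjoint of $y_+$ is $-y_-$.

\begin{lemma}\label{lem:norm}
For every $y\in V^1$, we have
\begin{enumerate}
\item $\|y_+\|^2=-\frac{d^2}{ds^2}\big|_{s=0}\log|D(\lambda+sy)|$, and
\item $\|y\|\le2\,(1+\|\lambda_+\|)\,\|y_+\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi$ be the orthogonal projection onto $V^{\le k}$. Since $B_{\lambda+sy}(a,b)=B_\lambda(e^{sy}a,b)$, the ratio $D_k(\lambda+sy)/D_k(\lambda)$ is the determinant of $\pi e^{sy}$ on $V^{\le k}$. The second derivative of its logarithm at $s=0$ is the following trace on $V^{\le k}$:
\[ \tr(\pi y^2-\pi y\pi y)=\tr\bigl(\pi y(1-\pi)y\bigr)=\tr\bigl(y_-y_+|_{H^k}\bigr)=-\bigl\|y_+|_{H^k}\bigr\|^2 . \]
Now sum over $k$.

(2) The operator $E$ preserves each $V^{\le k}$. So $E=E_0+E_{-1}+E_{-2}+\cdots$, where $E_{-j}$ maps $H^k$ to $H^{k-j}$ and $E_0$ is the scalar $k$ on $H^k$. Its adjoint $E^\dagger$ has no component that lowers $k$, so~\eqref{eq:euler} gives $E_{-1}=-\lambda_-$. As $y$ has degree one, we have $y=Ey-yE$. The component of this identity that preserves each $H^k$ is
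\[ y_0=y_+\lambda_--\lambda_-y_+ . \]
Hence $\|y_0\|\le2\|\lambda_+\|\|y_+\|$, while $\|y_-\|=\|y_+\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Write $D(\ell+t\eta)=t^rG(\ell,t)$, where $G$ is a polynomial on $A^1\times\R$ that is not divisible by $t$. Fix $\ell\in U$ with $G(\ell,0)\ne0$. We use the norms and the spaces $H^k\subseteq V$ attached to $\lambda=\ell+t\eta$, and let $t>0$ tend to zero.

\smallskip
\emph{Multiplication by $t\eta$, and by any fixed element of $A$, is bounded.} For $y\in A^1$, Lemma~\ref{lem:norm}(1) gives
\[ \|y_+\|^2=-\partial_y^2\log|G|(\ell,t),\qquad \|(t\eta)_+\|^2=r-t^2\,\partial_t^2\log|G|(\ell,t). \]
Both are bounded because $G(\ell,0)\neq0$. Hence $\|\lambda_+\|$ is bounded, and Lemma~\ref{lem:norm}(2) bounds $\|y\|$ and $\|t\eta\|$. The claim follows since $A^1$ generates $A$.

\smallskip
\emph{The vector $t\eta$ tends to zero.} It lies in $H^0\oplus H^1$, and $H^0=\R$. So
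\[ |t\eta|^2=t^2\Bigl(\frac{2B_\lambda(\eta,1)^2}{B_\lambda(1,1)}-B_\lambda(\eta,\eta)\Bigr), \]
and the denominator tends to $B_\ell(1,1)\ne0$.

\smallskip
\emph{Conclusion.} Let $a\in A^{\le k}$ be orthogonal to $A^{\le k-1}$ for $B_\ell$. By (PD) for $A$, we have $e^\ell a\in A^{\le d-k}$. For degree reasons,
\[ B_\lambda(e^{-t\eta}a,b)=\deg(e^\ell ab)=0\qquad\text{for all }b\in V^{\le k-1}. \]
So the orthogonal projection $a'$ of $a$ onto $V^{\le k-1}$ is also the projection of $(1-e^{-t\eta})a$. This last vector is obtained from the vector $t\eta$ by multiplying by $a$ and by a fixed polynomial in $t\eta$. By the two claims, $|a'|\to0$. Since $a-a'\in H^k$, we have
\[ (-1)^kB_\lambda(a,a)\ge|a-a'|^2-|a'|^2\ge-|a'|^2 . \]
In the limit, $(-1)^kB_\ell(a,a)\ge0$. As $\ell$ is regular for $A$, the form $B_\ell$ is non-degenerate on the space of such elements $a$. Thus $(-1)^kB_\ell$ is positive definite there.
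\end{proof}

\section{Behavior of Chow rings under subdivisions}

Throughout this section, $\Sigma$ is a simplicial fan of dimension $d$.

\subsection{Edge subdivisions}

An \emph{edge subdivision} $\Sigma'$ of $\Sigma$ is a stellar subdivision at a two-dimensional cone $\sigma$. Rescaling the generators $u,v$ of $\sigma$, we may take $w=u+v$ as the new generator. Denote by $x'_z$ the functions attached to the generators $z$ of $\Sigma'$, and put $\mu=\min(x_u,x_v)$. Then
\[ x'_w=\mu,\qquad x'_u=x_u-\mu,\qquad x'_v=x_v-\mu, \]
and $x'_z=x_z$ for the other generators.

\begin{lemma}\label{lem:edge}
The following hold.
\begin{enumerate}
\item $A(\Sigma')=A(\Sigma)\oplus\mu A(\Sigma^\sigma)$ as graded $A(\Sigma)$-modules, the second summand being a copy of $A(\Sigma^\sigma)$ shifted by one. In particular, $A^d(\Sigma')=A^d(\Sigma)$.
\item A degree map on $\Sigma$ is a degree map on $\Sigma'$. If $\ell$ is a polarization of $A(\Sigma)$ and $\ell^\sigma$ is a polarization of $A(\Sigma^\sigma)$, then $\ell$ is a polarization of $A(\Sigma')$.
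\item If $\ell$ is ample on $\Sigma$, then $\ell-\varepsilon\mu$ is ample on $\Sigma'$ for small $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\in S(\Sigma')$. On a cone $\tau\supseteq\sigma$ of $\Sigma$, it is a polynomial $F_1$ where $x_u\le x_v$ and a polynomial $F_2$ where $x_v\le x_u$. These agree where $x_u=x_v$, so $F_1-F_2=(x_u-x_v)g_\tau$ for a polynomial $g_\tau$. This $g_\tau$ is the only polynomial for which $F-\mu g_\tau$ is a polynomial on $\tau$. By uniqueness, the $g_\tau$ glue to a function on $\St(\sigma)$. Since $\mu$ vanishes on the cones not containing $\sigma$, we obtain $S(\Sigma')=S(\Sigma)\oplus\mu S(\St(\sigma))$. Now take the quotient by the linear forms. The second summand vanishes in degree $d$ because $\Sigma^\sigma$ has dimension $d-2$.

(2) We have $(x_u-\mu)(x_v-\mu)=0$. Modulo the second summand, which is $\mu A(\Sigma)$ and is killed by $\deg$, this gives
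\[ \mu^2\equiv-x_\sigma,\qquad x'_wx'_u\equiv x'_wx'_v\equiv x_\sigma,\qquad x'_u\equiv x_u,\qquad x'_v\equiv x_v . \]
A facet of $\Sigma'$ contains at most one of $u,v$, and exactly one if it contains $w$. So its monomial is congruent to that of the facet of $\Sigma$ containing it, and has positive degree. Moreover, the two summands are orthogonal for $B_\ell$, and $B_\ell(\mu a,\mu b)=-B_{\ell^\sigma}(a^\sigma,b^\sigma)$ for $a,b\in A(\Sigma)$. The change of sign matches the shift by one.

(3) Take $f$ representing $\ell$, and $\tau,\kappa,m$ as in~\eqref{eq:convex}. It suffices to find a linear form $m'$ such that $m'-\mu$ is zero on $\tau$ and positive at the $z\sim\tau$ lying in $\kappa$. Indeed, $f-m+\varepsilon(m'-\mu)$ is then zero on $\tau$ and positive at all $z\sim\tau$. If there is no such $z$, take any $m'$ equal to $\mu$ on $\tau$. Otherwise $\kappa$ contains $\sigma$, the cone $\tau$ contains $w$ but neither $u$ nor $v$, and $z$ is $u$ or $v$. Then take $m'$ equal to $(x_u+x_v)/2$ on $\kappa$.
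\end{proof}

\subsection{Cutting by hyperplanes}

\begin{lemma}\label{lem:cut}
Let $\Theta$ be any fan.
\begin{enumerate}
\item If $|\Theta|=|\Sigma|$, finitely many edge subdivisions turn $\Sigma$ into a subdivision of $\Theta$.
\item $\Theta$ has a quasi-projective simplicial subdivision, which can be taken rational if $\Theta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be a linear form. If a two-dimensional cone of $\Sigma$ has generators with $m(u)>0>m(v)$, subdivide it at the ray on which $m$ vanishes. This removes one such cone and creates none. After finitely many steps, $m\geq0$ or $m\le0$ on each cone, and further subdivisions preserve this property.

Do this for finitely many forms $m$, chosen so that each cone of $\Theta$ is an intersection of some of the half-spaces $\{m\ge0\}$. If the relative interior of a cone of the resulting fan meets a cone of $\Theta$, then the first cone is contained in the second. This proves (1). For (2), start from the fan $\Lambda^n$ of orthants in $N_\R$, and at the end keep the cones contained in $|\Theta|$. The result is quasi-projective by Lemma~\ref{lem:edge}(3), and rational if the forms are.
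\end{proof}

\subsection{Arbitrary subdivisions}

\begin{lemma}\label{lem:retract}
Let $\Sigma'$ be a simplicial subdivision of $\Sigma$. The map $A(\Sigma)\to A(\Sigma')$ is injective, and bijective in degree $d$. If $A(\Sigma')$ satisfies \textnormal{(PD)}, then so does $A(\Sigma)$, for the same form $\deg$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(1), edge subdivisions turn $\Sigma$ into a subdivision $\Sigma''$ of $\Sigma'$. By Lemma~\ref{lem:edge}(1), the composite $A(\Sigma)\to A(\Sigma')\to A(\Sigma'')$ has a graded $A(\Sigma)$-linear left inverse and is bijective in degree $d$. So the first map has such a left inverse $\rho$, and is injective. For the same reason the second map is injective, and hence the first is bijective in degree $d$.

Assume (PD) for $A(\Sigma')$. Given a non-zero $a\in A^k(\Sigma)$, choose $b\in A^{d-k}(\Sigma')$ with $\deg(ab)\ne0$. Then $ab=\rho(ab)=a\rho(b)$, with $\rho(b)\in A^{d-k}(\Sigma)$.
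\end{proof}

\section{$\mT$-stability of being Chow-K\"ahler}

By Lemma~\ref{lem:dictionary}, we can read ``is a polarization'' for ``has the K\"ahler package''. We first reduce the problem to a single ample class, and then treat the three operations in turn.

\subsection{From star fans of rays to the whole fan}

\begin{lemma}\label{lem:local}
Let $\Sigma$ be a simplicial fan with a degree map, such that $\Sigma^v$ is Chow-K\"ahler for every ray $v$.
\begin{enumerate}
\item If $A(\Sigma)$ satisfies \textnormal{(PD)}, then every ample class is regular.
\item If one ample class is a polarization, then $\Sigma$ is Chow-K\"ahler.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $A=A(\Sigma)$, and let $\ell=\sum c_vx_v$ be ample, with all $c_v>0$. Suppose that $a\in A^{\le k}$ is orthogonal to $A^{\le k}$ for $B_\ell$. For $b\in A^{\le k-1}$ we have $B_{\ell^v}(a^v,b^v)=B_\ell(a,x_vb)=0$. So $a^v$ lies in the space $H^k$ of the polarization $\ell^v$. By~\eqref{eq:euler}, and since $Ea\in A^{\le k}$,
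\[ \sum_vc_vB_{\ell^v}(a^v,a^v)=B_\ell(\ell a,a)=d\,B_\ell(a,a)-2B_\ell(Ea,a)=0 . \]
The forms on the left are definite of the same sign $(-1)^k$. Hence $a^v=0$, and so $x_va=0$, for all $v$. Thus $a$ is orthogonal to all elements of positive degree. It is also orthogonal to $1$, so $a=0$ by (PD).

(2) Here (PD) holds, so by (1) the ample cone consists of regular classes. It is connected and contains a polarization, so it consists of polarizations. The star fans of non-zero cones are covered by the hypothesis.
\end{proof}

\subsection{Closedness under products}

\begin{prop}\label{prop:product}
If $\Sigma$ and $\Sigma'$ are Chow-K\"ahler, then so is $\Sigma\times\Sigma'$.
\end{prop}

\begin{proof}
The presentation gives $A(\Sigma\times\Sigma')=A(\Sigma)\otimes A(\Sigma')$, with degree map $\deg\otimes\deg'$. If $\ell$ and $\ell'$ are ample, then $\ell+\ell'$ is ample and $B_{\ell+\ell'}=B_\ell\otimes B_{\ell'}$. So $\ell+\ell'$ is a polarization, with $H^k=\bigoplus_{i+j=k}H^i\otimes H'^j$. The star fans of rays are $\Sigma^v\times\Sigma'$ and $\Sigma\times\Sigma'^{v'}$. They are Chow-K\"ahler by induction on the dimension, and Lemma~\ref{lem:local}(2) applies.
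\end{proof}

\subsection{Closedness under tropical modifications}

\begin{prop}\label{prop:mod}
Let $\Sigma$ be an effective simplicial tropical fan that is Chow-K\"ahler. Let $f$ be a conewise integral linear function whose divisor $\Delta$ is either empty, or effective and Chow-K\"ahler. Then the modification $\widetilde\Sigma$ is Chow-K\"ahler.
\end{prop}

\begin{proof}
Let $\tau\in\Sigma_{d-1}$. By balancing, $g\mapsto\sum_\sigma\omega(\sigma)g(\e_\sigma^\tau)$ is a degree map on the one-dimensional fan $\Sigma^\tau$. It is therefore a positive multiple of $\deg_\tau$. Hence $\deg(fx_\tau)$ is a negative multiple of $\ord_\tau(f)$: it is negative if $\tau\in\Delta$, and zero otherwise.

\smallskip
\emph{The Chow ring.} Give $\widetilde\Sigma$ the generators $v_o=(v,f(v))$ and $\e$. By~\eqref{eq:mod}, its Chow ring is obtained from $A(\Sigma)$ by adding a variable $x_\e$, the linear relation $x_\e=-f$, and the relations $x_\e x_\sigma=0$ for $\sigma\in\Sigma\smallsetminus\Delta$. (If $\Delta$ is empty, these include $x_\e=0$.) Thus
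\[ A(\widetilde\Sigma)=A(\Sigma)\big/\bigl(fx_\sigma\mid\sigma\in\Sigma\smallsetminus\Delta\bigr). \]
If $\sigma\notin\Delta$, no cone containing $\sigma$ is in $\Delta$. By~\eqref{eq:span}, we get $\deg(fx_\sigma b)=0$ for all $b$, so $fx_\sigma=0$ by (PD). Hence $A(\widetilde\Sigma)=A(\Sigma)$. The monomials of the facets of $\widetilde\Sigma$ are the $x_\sigma$ for $\sigma\in\Sigma_d$ and the $-fx_\tau$ for $\tau\in\Delta_{d-1}$. So $\deg$ is a degree map on $\widetilde\Sigma$.

\smallskip
\emph{An ample polarization.} Let $g$ be strictly convex on $\Sigma$, and pull it back to $\widetilde\Sigma$. Its class is a polarization of $A(\widetilde\Sigma)=A(\Sigma)$. We check that it is ample. For $\sigma\in\Sigma$, let $m$ be given by strict convexity of $g$ at $\sigma$. At the cone $\sigma_o+\R_{\ge0}\e$, when $\sigma\in\Delta$, the function $g-m$ has the required signs. At $\sigma_o$, use $g-m+\varepsilon m'$, where $m'$ is a linear form vanishing on $\sigma_o$ with $m'(\e)=1$, and $\varepsilon>0$ is small.

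\smallskip
\emph{Star fans.} The star fan of $\e$ is $\Delta$. The star fan of $v_o$ is the modification of $\Sigma^v$ along the function induced by $f$. The divisor of this function is $\Delta^v$ if $v\in\Delta$, and is empty otherwise. By induction on $d$, all these star fans are Chow-K\"ahler. Lemma~\ref{lem:local}(2) concludes.
\end{proof}

\subsection{Change of fan: proof of Theorem~\ref{thm:support}}

We use induction on the dimension $d$, the case $d=0$ being trivial. Let $\Sigma$ be Chow-K\"ahler, with support $X$ of dimension $d\geq1$.

\subsubsection{Star fans}\label{sss:stars}
Let $\Theta$ be any quasi-projective simplicial fan with support $X$, and let $v$ be one of its generators. We claim that $\Theta^v$ is Chow-K\"ahler. Let $\kappa\in\Sigma$ be the cone that contains $v$ in its relative interior. The set of vectors $p$ with $v+\varepsilon p\in X$ for small $\varepsilon>0$ is the preimage in $N_\R$ of $|\Theta^v|$, and also that of $|\Sigma^\kappa|$. Up to a linear isomorphism, $\Theta^v$ thus has the same support as $\Sigma^\kappa\times\Lambda^{\dim\kappa-1}$. This product is Chow-K\"ahler by Proposition~\ref{prop:product} and has dimension $d-1$. The claim follows by induction.

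\subsubsection{Ascent}
Let $\Sigma'$ be an edge subdivision of $\Sigma$, and let $\ell$ be ample on $\Sigma$. By Lemma~\ref{lem:edge}(2), $\ell$ is a polarization of $A(\Sigma')$. For small $\varepsilon>0$, the class $\ell-\varepsilon\mu$ is still a polarization, and it is ample by Lemma~\ref{lem:edge}(3). By~\ref{sss:stars} and Lemma~\ref{lem:local}(2), $\Sigma'$ is Chow-K\"ahler.

\subsubsection{Descent}
Let $\Theta$ be a quasi-projective simplicial fan with support $X$. By Lemma~\ref{lem:cut}(1) and repeated ascent, we may assume that $\Sigma$ subdivides $\Theta$. By Lemma~\ref{lem:retract}, $A=A(\Theta)$ is a subalgebra of $V=A(\Sigma)$ and satisfies (PD). Fix an ample class $\eta$ of $\Sigma$, and let $U$ be the ample cone of $\Theta$. For $\ell\in U$ and $t>0$, the class $\ell+t\eta$ is ample on $\Sigma$ by~\eqref{eq:convex}, so it is a polarization of $V$.

We check that $\deg$ is a degree map on $\Theta$. Let $v$ be a generator of $\Theta$. Its function $x_v$ is a non-zero combination, with non-negative coefficients, of the functions attached to the generators of $\Sigma$. By (HR) in degree zero on the star fans of $\Sigma$, we get $\deg(x_v(\ell+t\eta)^{d-1})>0$. Hence $x_v\ne0$ and $\deg(x_v\ell^{d-1})\ge0$. By (PD), the linear form $a^v\mapsto\deg(x_va)$ on $A^{d-1}(\Theta^v)$ is non-zero. As $\Theta^v$ is Chow-K\"ahler, this form is a non-zero multiple of a degree map, and the inequality shows that the factor is positive. So $\deg$ is positive on the monomials of the facets containing $v$, for every $v$.

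Now every $\ell\in U$ is regular for $A$, by Lemma~\ref{lem:local}(1). By Proposition~\ref{prop:descent}, one of them is a polarization. By Lemma~\ref{lem:local}(2), $\Theta$ is Chow-K\"ahler. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Stability under products is Proposition~\ref{prop:product}, and stability under modifications is Proposition~\ref{prop:mod}. A stellar subdivision does not change the support. Stability under blow-ups and blow-downs is therefore a case of Theorem~\ref{thm:support}, and needs no assumption on the star fan of the center. \qed

\subsection{Proof of Theorem~\ref{thm:quasilinear}}

Call a set \emph{good} if it is the support of a Chow-K\"ahler fan. Let $\Ssh$ be the class of tropical fans that either have weights of both signs or have good support. It contains the weighted points and $\Lambda$. We show that it is $\mT$-stable in the class of all tropical fans.

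A stellar subdivision changes neither the support nor the set of weights. If the weights of a product of two members of $\Ssh$ have constant sign, then so do those of each factor. Both factors then have good support, and so does the product by Proposition~\ref{prop:product}.

Let $\widetilde\Sigma$ be the modification of $\Sigma\in\Ssh$ along $f$, with $\Delta=\dv(f)$ empty or in $\Ssh$. Suppose that its weights have constant sign. Negating all weights if necessary, we may assume that they are positive. Then $\Sigma$ is effective with good support, and so is $\Delta$ if it is not empty. By Lemma~\ref{lem:cut}(2), choose a rational quasi-projective simplicial subdivision $\Sigma'$ of $\Sigma$, with the induced weights. A cone of codimension one in $\Sigma'$ either meets the relative interior of a facet of $\Sigma$, and $f$ has order zero along it, or lies in a cone $\tau\in\Sigma_{d-1}$, and the order is $\ord_\tau(f)$. So the divisor $\Delta'$ of $f$ on $\Sigma'$ subdivides $\Delta$. It is quasi-projective, being a subfan of $\Sigma'$. By Theorem~\ref{thm:support}, $\Sigma'$ is Chow-K\"ahler, and so is $\Delta'$ if it is not empty. By Proposition~\ref{prop:mod}, the modification of $\Sigma'$ along $f$ is Chow-K\"ahler. Its support is $|\widetilde\Sigma|$, so $\widetilde\Sigma\in\Ssh$.

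Thus every quasilinear fan lies in $\Ssh$, and the effective ones have good support. Theorem~\ref{thm:support} finishes the proof. \qed

\section{Further discussions and examples}

\begin{remark}[Rational coefficients]\label{rem:rational}
For a rational fan, one may work over $\mathbb Q$ and ask for the K\"ahler package only for rational ample classes, as in the introduction of~\cite{AP}. This defines the same notion. Indeed, for a rational class the three properties are unchanged by extension of scalars. A non-empty ample cone is open and so contains a rational class. Lemma~\ref{lem:local}(2) and induction on the dimension then give the package for all real ample classes.
\end{remark}

\begin{remark}[Polytopes and matroids]
Since $\Lambda^d$ is Chow-K\"ahler, Theorem~\ref{thm:support} shows that every complete quasi-projective simplicial fan is Chow-K\"ahler. This is McMullen's theorem on simple polytopes~\cite{McM}, obtained here without flips. For matroids, Shaw~\cite{Sha} showed that the support of a Bergman fan is a modification of that of the deletion of a non-coloop, along that of the contraction. With this input, the argument for Theorem~\ref{thm:quasilinear} and induction on the ground set recover the K\"ahler package of~\cite{AHK}.
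\end{remark}

\begin{example}[Descent uses the multiplication]
One cannot prove Proposition~\ref{prop:descent} by simply passing to the limit in (HR). Let $\Sigma$ be the fan of the blow-up of $\mathbb P^4$ at a fixed point, with new ray $w$, and let $\ell$ be the pullback of the hyperplane class. Then $\ell$ is a limit of ample classes and kills $x_w^2$. Yet $\deg(x_w^4)=-1$, which is the wrong sign in degree two. So the line spanned by $x_w^2$ is stable under $\ell$ and satisfies (PD) and (HL), but not (HR). The proof of the proposition avoids this because each element of $A$ is obtained from the unit by operators that stay bounded.
\end{example}

\end{document}
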